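\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{theo_sec}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}

\begin{document}

\title{\Large A Tight $n$-to-$1$ Bidder Reduction for Multi-item Auctions\\ with Arbitrary Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao's \emph{Best-Guess} mechanism reduces a $k$-item auction with $n$ additive bidders to $n$ auctions with one bidder each. He proved that it earns $1/9$ of the optimal dominant-strategy revenue when the items are independent. We remove the independence assumption and determine the exact guarantee. First, for \emph{every} joint distribution of the $nk$ values, Best-Guess earns at least $1/\tau$ of the optimal revenue, where $\tau=3.146\ldots$ is the larger root of $\tau-\ln\tau=2$. Second, $\tau$ is optimal, even with independent bidders, among all mechanisms that sell each item only to a highest bidder. Thus the factor $2$ of Ronen's single-item lookahead auction does not extend to many items. We also find the exact guarantee when the $1$-bidder auctions are solved only approximately. Third, for independent items and arbitrarily correlated bidders, a deterministic version of Best-Guess is a $(1+\pi^2/6)$-approximation, improving Yao's factor of $69$ to less than $2.645$.
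\end{abstract}

\section{Introduction}

A seller has $k$ items and faces $n$ additive bidders, whose values come from a known joint distribution. The seller wants a truthful mechanism with high expected revenue. Two difficulties arise: a single bidder must be screened along many dimensions, and several bidders compete for the same items. An $n$-to-$1$ bidder reduction separates these difficulties, so that any progress on the first carries over to the whole problem.

For one item, Ronen's lookahead auction \cite{Ronen} is such a reduction. It makes an optimal offer to the highest bidder, conditioned on the other bids, and earns half of the optimal revenue for every joint distribution. Yao \cite{Yao} extended the idea to many items. His \emph{Best-Guess} mechanism is a $9$-approximation and has a deterministic version that is a $69$-approximation. Both results allow correlated bidders but require independent items. The requirement is essential to his proof, since his key $1$-bidder inequality is false without it (see Section 4). It is natural to ask whether the reduction itself needs independence, and whether its true factor is $2$, as it is for one item.

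We answer both questions. First, Best-Guess is a $\tau$-approximation for all distributions, where $\tau=3.146\ldots$. Up to this factor, the $n$-bidder optimum equals the larger of the Vickrey revenue and a sum of ordinary $1$-bidder optima. Second, no smaller constant is possible for any mechanism that sells only to highest bidders. Third, in Yao's setting of independent items, item prices and entry fees give a deterministic $(1+\pi^2/6)$-approximation. No regularity is assumed anywhere.

{\it Related Work:} Cai, Devanur and Weinberg \cite{CDW} improved the deterministic factor to $8$, against the Bayesian optimum, when the bidders as well as the items are independent. For one bidder and independent items, the better of separate selling and bundling is a $6$-approximation \cite{BILW}. Recent work lowers this factor to $1+\pi^2/6$ (Huang \cite{Huang}) and to $2.5$ (Giannakopoulos and Hahn \cite{GH}, who also prove a lower bound of $2.19$). Inserting $\alpha=2.5$ in Yao's bound $8\alpha+9$ \cite[Section 7]{Yao} gives a deterministic factor of $29$ for correlated bidders. This factor, and Yao's $9$ for randomized mechanisms, are the best we know how to obtain from the published results in that setting. For correlated items, deterministic mechanisms have no constant guarantee even with one bidder \cite{HN13}. Extensions of the lookahead auction for one item are studied in \cite{DFK}.

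We borrow two techniques. Discounting the prices in a menu is a standard way to make it robust to a change in the values; see \cite{RW}, \cite[Section 4]{Yao}, and the revenue continuity theorem of Hart and Nisan \cite{HN25}. Averaging over a log-uniform discount by means of the envelope theorem appears in Chawla, Teng and Tzamos \cite{CTT}. Our use of it rests on weighting the loss by the allocation, so that the losses of all $n$ bidders add up to at most the Vickrey revenue. The deterministic result builds on Huang's entropy argument \cite{Huang}, which is the source of the constant $\pi^2/6$. We add a compression step that makes his argument work in the presence of thresholds, and we absorb the Vickrey revenue into the bundling term.

\section{Preliminaries}

\subsection{Basic Concepts}

We follow the notation of \cite{Yao}. The matrix $x=(x_i^j)\in[0,\infty)^{nk}$ of values is drawn from $\Fc$. Row $x_i$ belongs to bidder $i$, and $x_{-i}$ denotes the other rows. We write $\Fc=\Fc^1\times\cdots\times\Fc^k$ when the columns, that is, the items, are independent.

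A \emph{mechanism} consists of Borel allocation probabilities $q_i^j(x)\ge0$ with $\sum_iq_i^j(x)\le1$, and Borel payments $s_i(x)$. It is \emph{deterministic} if all $q_i^j(x)\in\{0,1\}$. It is \emph{DSIR-DSIC} if for all $i$, $x$ and $x_i'$,
\[
x_i\cdot q_i(x)-s_i(x)\ \ge\ \max\{0,\ x_i\cdot q_i(x_i',x_{-i})-s_i(x_i',x_{-i})\}.
\]
For independent bidders, it is \emph{BIR-BIC} if the same holds with $q_i$ and $s_i$ averaged over $x_{-i}$. Let $REV(\Fc)$ be the supremum of $E(\sum_is_i(x))$ over DSIR-DSIC mechanisms, and $DREV(\Fc)$ the supremum over deterministic ones. We may assume $s_i\ge0$. Indeed, replacing $s_i(x)$ by $s_i(x)-s_i(0,x_{-i})$ keeps the mechanism DSIR-DSIC, makes all payments nonnegative, and lowers none of them.

Let $x^{j[\mathrm{2nd}]}$ be the second highest value for item $j$. Selling each item by a Vickrey auction earns
\[
V(\Fc)=E\Big(\sum_jx^{j[\mathrm{2nd}]}\Big).
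\]
Let $B(x_{-i})$ be the vector with coordinates $\max_{i'\ne i}x_{i'}^j$. For $n=1$, both $B$ and $V$ are $0$. Minima, positive parts and inequalities of vectors are taken coordinatewise.

With one bidder we say \emph{IR-IC} for DSIR-DSIC, and we write $z\sim\Lc$ for the value vector. The utility of an IR-IC mechanism $(q,s)$ is
\[
u(z)=z\cdot q(z)-s(z)=\max_{z'}\,\big(z\cdot q(z')-s(z')\big).
\]
It is nonnegative, and it is nondecreasing and $1$-Lipschitz in each coordinate. For a single item of value $Y$, every mechanism that is IR-IC on the support of $Y$ earns at most $\sup_{t\ge0}t\Pr\{Y\ge t\}$ \cite{Myerson}.

\subsection{$\beta$-Exclusive Mechanisms and Shifts}

Fix $\beta\in[0,\infty)^k$. A $1$-bidder mechanism is \emph{$\beta$-exclusive} \cite{Yao} if $q^j(z)=0$ whenever $z^j\le\beta^j$. Let $REV^X(\Lc,\beta)$ be the optimal revenue of $\beta$-exclusive IR-IC mechanisms. We call $y=(z-\beta)^+$ the bidder's \emph{surplus} and denote its distribution by $(\Lc-\beta)^+$. Any mechanism for the surplus can be made $\beta$-exclusive, essentially as in \cite[Definition 7.1]{Yao}.

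\begin{defi}
The \textbf{$\beta$-shift} of a mechanism $(q,s)$ is the mechanism $(q',s')$ with
\[
q'^j(z)=q^j(y)\,\one\{z^j>\beta^j\},\qquad s'(z)=s(y)+\beta\cdot q'(z),\qquad y=(z-\beta)^+.
\]
\end{defi}

\begin{lemm}\label{shift}
The $\beta$-shift of an IR-IC mechanism is IR-IC and $\beta$-exclusive, and it is deterministic if the original is. Hence $REV((\Lc-\beta)^+)\le REV^X(\Lc,\beta)$.
\end{lemm}
\noindent\textbf{Proof.} A bidder with value $z$ and surplus $y$ who reports $z'$, with surplus $y'$, has utility
\[
(z-\beta)\cdot q'(z')-s(y')\le y\cdot q(y')-s(y')\le u(y).
\]
Equality holds for $z'=z$, and $u(y)\ge0$. The other claims are immediate, since $s'(z)\ge s(y)$. \qed

\section{Main Results}

We begin with one bidder. The first theorem replaces the $\beta$-Exclusion Theorem of \cite{Yao}. It says that the surplus alone supports a good share of the revenue of any mechanism, apart from the value that the mechanism \emph{allocates} below the thresholds.

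\begin{theo}\label{T1}
Let $\Lc$ be any distribution on $[0,\infty)^k$, let $\beta\in[0,\infty)^k$, and let $(q,s)$ be IR-IC with $s\ge0$. For every $0<\lambda<1$,
\[
(1-\lambda)\,E(s(z))\ \le\ \ln(1/\lambda)\,REV((\Lc-\beta)^+)+E\big(q(z)\cdot\min\{z,\beta\}\big).
\]
\end{theo}

Next we recall Yao's reduction.

\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textbf{\emph{Best-Guess Reduction}} \cite{Yao}

\smallskip
For each bidder $i$, set $\beta=B(x_{-i})$ and let $\Lc$ be the law of $x_i$ given $x_{-i}$. Run an optimal $\beta$-exclusive IR-IC mechanism for $\Lc$ on the report $x_i$.
\end{minipage}}
\medskip

Only a strictly highest bidder can receive an item, so this is a feasible DSIR-DSIC mechanism. Denote its revenue by $BGR(\Fc)$. \emph{Mechanism BG} is the better, for $\Fc$, of this reduction and the Vickrey auctions, and earns $BG(\Fc)=\max\{BGR(\Fc),V(\Fc)\}$. We also define the \emph{surplus revenue}
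\[
SUR(\Fc)=\sum_{i=1}^nE_{x_{-i}}\Big(REV\big((x_i-B(x_{-i}))^+\,\big|\,x_{-i}\big)\Big),
\]
which involves only unconstrained $1$-bidder problems. Let $DSUR(\Fc)$ be the same sum with $DREV$ in place of $REV$. Since optima need not be attained, all such revenues are understood as suprema over choices of $1$-bidder mechanisms that are Borel in $x_{-i}$. By Lemma \ref{shift}, $SUR(\Fc)\le BGR(\Fc)$.

For $\alpha\ge1$, let $\tau_\alpha$ be the unique solution with $\tau_\alpha>\alpha$ of
\begin{equation}\label{tau}
\tau_\alpha-\alpha-\alpha\ln(\tau_\alpha/\alpha)=1,
\end{equation}
and let $\tau=\tau_1=3.146\ldots$.

\begin{theo}\label{T2}
For every distribution $\Fc$ on $[0,\infty)^{nk}$ and every $0<\lambda<1$,
\begin{equation}\label{main}
(1-\lambda)\,REV(\Fc)\le\ln(1/\lambda)\,SUR(\Fc)+V(\Fc).
\end{equation}
In particular,
\[
BG(\Fc)\ \le\ REV(\Fc)\ \le\ \tau\max\{SUR(\Fc),V(\Fc)\}\ \le\ \tau\,BG(\Fc).
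\]
Likewise, $DREV(\Fc)\le\tau\max\{DSUR(\Fc),V(\Fc)\}$.
\end{theo}

An \emph{$\alpha$-approximate Best-Guess Reduction} uses, for each $i$ and $x_{-i}$, either an $\alpha$-approximately optimal $\beta$-exclusive mechanism or the $\beta$-shift of an $\alpha$-approximately optimal mechanism for the surplus. Write $BGR_\alpha(\Fc)$ for its revenue. For independent items, Yao's factors for these two implementations are $8\alpha+1$ and $8\alpha+9$.

\medskip
\noindent\textbf{Corollary.} \emph{For every $\Fc$, $REV(\Fc)\le\tau_\alpha\max\{BGR_\alpha(\Fc),V(\Fc)\}$. Moreover, $\tau_\alpha\le\alpha+\sqrt{2\alpha}+1$.}
\medskip

These constants cannot be improved.

\begin{theo}\label{T3}
For every $\alpha\ge1$ and $0<\epsilon<1$, there are $n=k$ and a finitely supported distribution $\Fc$ with independent bidders such that:
\begin{itemize}
\item[(a)] $V(\Fc)\le n$;
\item[(b)] every BIR-BIC mechanism that allocates each item only to a highest bidder for that item earns at most $(\alpha+\epsilon)n$;
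\item[(c)] $DREV(\Fc)\ge(\tau_\alpha-\epsilon)n$.
\end{itemize}
Consequently $\sup_{n,k,\Fc}REV(\Fc)/BG(\Fc)=\tau$, and the factor $\tau_\alpha$ in the Corollary is optimal for every $\alpha$.
\end{theo}

Finally we turn to simple deterministic mechanisms for independent items. The \emph{leader} for an item is its highest bidder, with ties resolved in favor of the lowest index. The mechanism below is Yao's Deterministic Best-Guess Reduction, except that his version withholds an item when there is a tie for the highest bid.

\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textbf{\emph{Deterministic Best-Guess Reduction with tie-breaking}}

\smallskip
For each bidder $i$, set $\beta=B(x_{-i})$. Use the rule below, with the parameters, that has the highest expected revenue given $x_{-i}$.

\smallskip
\emph{Item prices} $t^1,\ldots,t^k\ge0$: sell item $j$ to $i$ at price $\beta^j+t^j$ if $i$ is its leader and $x_i^j\ge\beta^j+t^j$.

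\smallskip
\emph{Entry fee} $f\ge0$: if $\sum_j(x_i^j-\beta^j)^+\ge f$, give $i$ all the items for which $i$ is the leader, and charge $f$ plus the sum of their $\beta^j$. Otherwise give and charge nothing.
\end{minipage}}
\medskip

Denote its revenue by $DBGR^+(\Fc)$, and that of Yao's version by $DBGR(\Fc)$.

\begin{theo}\label{T4}
This mechanism is deterministic and DSIR-DSIC. If $\Fc=\Fc^1\times\cdots\times\Fc^k$, with arbitrary correlation among the bidders, then
\[
REV(\Fc)\le\Big(1+\frac{\pi^2}{6}\Big)DBGR^+(\Fc)\le\Big(1+\frac{\pi^2}{6}\Big)DREV(\Fc).
\]
For Yao's version, $REV(\Fc)\le(2+\pi^2/6)\max\{DBGR(\Fc),V(\Fc)\}$.
\end{theo}

We do not know the exact constant for independent items. For mechanisms that sell only to highest bidders, it lies between $2$ and $1+\pi^2/6$, where the lower bound is that of Ronen's auction. For the mechanism of Theorem \ref{T4} it is at least $2.19$, already for $n=1$; in that special case the upper bound $2.5$ is better than ours \cite{GH}. Theorems \ref{T1}--\ref{T4} are proved in Sections 4--7, in order.

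\section{Theorem 1: Effect of Discounting}

Let $M=(q,s)$ be IR-IC with $s\ge0$. For $\mu>0$, let $M^\mu$ be the mechanism that, on report $y$, allocates $q(y/\mu)$ and charges $\mu\,s(y/\mu)$. It offers the menu of $M$ with all prices multiplied by $\mu$. A bidder with value $y$ who reports $y'$ gets $\mu$ times the utility that value $y/\mu$ gets in $M$ from the report $y'/\mu$. Hence $M^\mu$ is IR-IC. It is deterministic if $M$ is.

\begin{lemm}\label{disc}
If $0\le y\le z$ and $0<\lambda<1$, then
\[
(1-\lambda)\,s(z)\le\int_\lambda^1\mu\,s(y/\mu)\,\frac{\ud\mu}{\mu}+q(z)\cdot(z-y).
\]
\end{lemm}
\noindent\textbf{Proof.} Let
\[
U(\mu)=\mu\,u(y/\mu)=\max_{z'}\big(y\cdot q(z')-\mu\,s(z')\big).
\]
This function is convex on $(0,\infty)$. The maximum is attained at $z'=y/\mu$, so $-s(y/\mu)$ is a subgradient of $U$ at $\mu$. Therefore
\[
U(\lambda)-U(1)=\int_\lambda^1s(y/\mu)\ud\mu .
\]
Taking $z'=z$ gives $U(\lambda)\ge y\cdot q(z)-\lambda s(z)$. Since $u$ is nondecreasing, $U(1)=u(y)\le z\cdot q(z)-s(z)$. Subtracting the two estimates proves the lemma. \qed

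\medskip
Apply the lemma with $y=(z-\beta)^+$, so that $z-y=\min\{z,\beta\}$, and take expectations. For each $\mu$, the quantity $E(\mu\,s(y/\mu))$ is the revenue of $M^\mu$ on $(\Lc-\beta)^+$, so it is at most $REV((\Lc-\beta)^+)$. Since $\int_\lambda^1\ud\mu/\mu=\ln(1/\lambda)$, Theorem \ref{T1} follows. \qed

\medskip
\emph{Remark:} Theorem \ref{T1} can hold with equality. Let $T=1/\lambda$, and let $v\in[1,T]$ satisfy $\Pr\{v\ge t\}=1/t$ for $1\le t\le T$. Take $z=(v,T-v)$ and $\beta=(0,T)$, and sell the bundle at price $T$. Then $E(s)=T$, $REV((\Lc-\beta)^+)=1$, and $E(q\cdot\min\{z,\beta\})=T-1-\ln T$.

In the same example, Yao's $\beta$-adjusted revenue $E(s-\sum_{j:z^j\le\beta^j}q^jz^j)$ is $1+\ln T$, whereas $REV^X(\Lc,\beta)=1$. So his $\beta$-Exclusion Theorem fails for correlated items, whatever its constant. The factor $1-\lambda$ in Theorem \ref{T1} is what allows correlation.

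\section{Proof of Theorem 2}

The terms lost in Theorem \ref{T1} are paid for, all at once, by the Vickrey revenue.

\begin{lemm}\label{second}
For every mechanism and every $x$,
\[
\sum_iq_i(x)\cdot\min\{x_i,B(x_{-i})\}\le\sum_jx^{j[\mathrm{2nd}]}.
\]
\end{lemm}
\noindent\textbf{Proof.} For all $i$ and $j$ we have $\min\{x_i^j,\max_{i'\ne i}x_{i'}^j\}\le x^{j[\mathrm{2nd}]}$. Multiply by $q_i^j(x)$ and sum, using $\sum_iq_i^j(x)\le1$. \qed

\medskip
Take any DSIR-DSIC mechanism with nonnegative payments. For fixed $i$ and $x_{-i}$ it induces an IR-IC mechanism $M_{i,x_{-i}}$ for bidder $i$. Apply Lemma \ref{disc} to this mechanism with $z=x_i$ and $y=y_i:=(x_i-B(x_{-i}))^+$. Summing over $i$ and using Lemma \ref{second}, we get, for every $x$,
\begin{equation}\label{point}
(1-\lambda)\sum_is_i(x)\le\int_\lambda^1\sum_i\mu\,s_i(y_i/\mu,\,x_{-i})\,\frac{\ud\mu}{\mu}+\sum_jx^{j[\mathrm{2nd}]}.
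\end{equation}
For each $\mu$, the mechanisms $M^\mu_{i,x_{-i}}$ form a Borel choice of IR-IC mechanisms for the surpluses. Hence
\[
E\Big(\sum_i\mu\,s_i(y_i/\mu,\,x_{-i})\Big)\le SUR(\Fc).
\]
All terms in Eq.~\ref{point} are nonnegative, so we may take expectations under the integral. This proves Eq.~\ref{main}.

Now set $\lambda=1/\tau$. Since $1+\ln\tau=\tau-1$, Eq.~\ref{main} gives
\[
\frac{\tau-1}{\tau}\,REV(\Fc)\le(\tau-1)\max\{SUR(\Fc),V(\Fc)\},
\]
as required. The bound $BG(\Fc)\le REV(\Fc)$ holds because Mechanism BG is DSIR-DSIC. If the original mechanism is deterministic, so is every $M^\mu_{i,x_{-i}}$, and the same argument bounds $DREV$ in terms of $DSUR$. This proves Theorem \ref{T2}. \qed

\medskip
For the Corollary, Lemma \ref{shift} gives $SUR(\Fc)\le\alpha\,BGR_\alpha(\Fc)$ under either implementation. Set $\lambda=\alpha/\tau_\alpha$ in Eq.~\ref{main}. By Eq.~\ref{tau},
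\[
\frac{\tau_\alpha-\alpha}{\tau_\alpha}\,REV(\Fc)\le(\tau_\alpha-\alpha)\max\{BGR_\alpha(\Fc),V(\Fc)\}.
\]
Finally, $\ell=\ln(\tau_\alpha/\alpha)$ satisfies $1/\alpha=e^\ell-1-\ell\ge\ell^2/2$. Hence $\tau_\alpha=\alpha+\alpha\ell+1\le\alpha+\sqrt{2\alpha}+1$. \qed

\section{Optimality of the Constant}

We prove Theorem \ref{T3} by embedding the example of Section 4 in a large market. Bidder $i$ is always the highest bidder for item $i$, and we call $i$ the \emph{owner} of that item. The owner's value is usually just above $1$ and occasionally very large. A seller restricted to owners must choose between these two sources of revenue. An unrestricted seller can use the items of the ordinary owners to screen the few owners with large values.

\subsection{The Distribution}

The function $\alpha(T-1-\ln T)$ increases for $T>1$ and equals $1$ at $T=\tau_\alpha/\alpha$. So we can fix $T>1$ with
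\[
\alpha(T-1-\ln T)<1\qquad\text{and}\qquad\alpha T>\tau_\alpha-\epsilon.
\]
Let $m>\max\{\alpha,2\}$ be an integer and let $N=\lfloor Tm\rfloor$. For integers $m\le t\le N$, put
\[
g_t=N+1-t,\qquad p_t=\frac{\alpha}{t(t+1)}\ \ (t<N),\qquad p_N=\frac{\alpha}{N}.
\]
Then $\sum_{t'\ge t}p_{t'}=\alpha/t$, and
\[
d:=\sum_{t=m}^Np_tg_t=\alpha\Big(\frac{N+1}{m}-1-\sum_{t=m+1}^N\frac1t\Big).
\]
As $m\to\infty$, $d$ tends to $\alpha(T-1-\ln T)<1$. We fix $m$ so large that
\begin{equation}\label{supply}
d<1-\alpha/m .
\end{equation}

Let $n=k$ be large. Choose disjoint sets of items $G_m,\ldots,G_N$ with $|G_t|=\lfloor np_tg_t/d\rfloor$. The bidders are independent, and bidder $i$ has one of the following types.
\begin{itemize}
\item With probability $1-\alpha/m$, the bidder is \emph{ordinary}: $x_i^i=1+\epsilon$, and all other values are $0$.
\item With probability $p_t$, the bidder has \emph{level} $t$: $x_i^i=t$, $x_i^j=1$ for $j\in G_t\setminus\{i\}$, and all other values are $0$.
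\end{itemize}

The owner's value for an item exceeds $1$, and every other bidder's value for it is at most $1$. This proves (a).

It also shows that, on the support of $\Fc$, a mechanism as in (b) gives bidder $i$ no item other than $i$. The type of bidder $i$ is determined by $x_i^i$. Averaging over $x_{-i}$ therefore yields a single-item mechanism that is IR-IC on the support of $x_i^i$. Its revenue is at most
\[
\sup_{v\ge0}v\Pr\{x_i^i\ge v\}=\max\{1+\epsilon,\alpha\}\le\alpha+\epsilon .
\]
This proves (b).

\subsection{A Deterministic Mechanism}

We define the mechanism on all of $[0,\infty)^{nk}$. For a report $x_i$, let
\[
L_i=\Big\{t:\ x_i^i+\sum_{j\in G_t\setminus\{i\}}x_i^j\ge N+1\Big\},
\]
and call bidder $i$ \emph{active} if $L_i\ne\emptyset$.

For each $i$ and $t$, list in increasing order the items of $G_t\setminus\{i\}$ whose owners are not active. Cut the list into consecutive blocks of $g_t$ items. Let $c$ be the number of bidders $i'<i$ with $t\in L_{i'}$. If there is a complete $(c+1)$-st block, then \emph{offer $t$} is made to bidder $i$: item $i$ together with that block, at price $N+1$. Bidder $i$ receives an offer of maximum reported utility, with ties resolved toward smaller $t$, provided this utility is nonnegative. Otherwise the bidder receives and pays nothing.

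\begin{lemm}
This mechanism is feasible, deterministic and DSIR-DSIC.
\end{lemm}
\noindent\textbf{Proof.} The offers to bidder $i$ depend only on $x_{-i}$, so only feasibility needs proof. If $i$ receives offer $t$, then $t\in L_i$. Thus $i$ is active, and item $i$ is on no other bidder's list. Blocks for different $t$ lie in disjoint sets $G_t$. Finally, suppose that $i<i'$ both receive an offer with the same $t$. Both are active, so both lists consist of exactly the items of $G_t$ with inactive owners. Since $t\in L_i$, bidder $i'$ has a larger count $c$ than bidder $i$. Their blocks are therefore disjoint. \qed

\medskip
Take $n$ so large that $|G_t|>g_t$ for all $t$. Then an ordinary bidder has $L_i=\emptyset$, and a bidder of level $t$ has $L_i=\{t\}$.

Let $n_t$ be the number of bidders of level $t$, and let $k_t$ be the number of items in $G_t$ with ordinary owners. By the law of large numbers and Eq.~\ref{supply}, as $n\to\infty$ we have, in probability,
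\[
\frac{n_t}{n}\to p_t,\qquad\frac{k_t}{n}\to\Big(1-\frac{\alpha}{m}\Big)\frac{p_tg_t}{d}>p_tg_t .
\]
So with probability tending to $1$, we have $k_t\ge g_tn_t$ for every $t$. In that event every bidder of level $t$ is made offer $t$, values it at $t+g_t=N+1$, and pays $N+1$. The revenue divided by $n$ thus converges in probability to
\[
(N+1)\frac{\alpha}{m}>\alpha T>\tau_\alpha-\epsilon .
\]
Revenue is nonnegative, so (c) holds for all large $n$.

For $\alpha=1$, parts (a) and (b) give $BG(\Fc)\le(1+\epsilon)n$. With Theorem \ref{T2}, this shows that $\sup REV/BG=\tau$. For $\alpha>1$, scale down the allocations and payments of near-optimal $\beta$-exclusive mechanisms until each earns exactly $1/\alpha$ of its optimum. This is an $\alpha$-approximate Best-Guess Reduction, and by (b) it earns at most $(1+\epsilon)n$. Hence $\tau_\alpha$ is optimal, and Theorem \ref{T3} is proved. \qed

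\section{Deterministic Best-Guess Reduction}

We first prove a $1$-bidder bound. Fix $\Lc=L^1\times\cdots\times L^k$ and $\beta$. For each $j$, fix an interval $I^j$ equal to $(\beta^j,\infty)$ or $[\beta^j,\infty)$, and regard the bidder as the leader for item $j$ when $z^j\in I^j$.

Both rules of Section 3 are IR-IC. This is clear for item prices. Under an entry fee $f$, no report yields more than $\max\{0,\sum_j(z^j-\beta^j)^+-f\}$, which is the truthful utility. Let $D$ be the supremum of the revenues of these rules, and put
\[
y=(z-\beta)^+,\qquad S(z)=\sum_jy^j,\qquad W=\sum_j\beta^j\Pr\{z^j\in I^j\}.
\]

\begin{theo_sec}\label{one}
For every IR-IC mechanism $(q,s)$ with $s\ge0$,
\[
E\big(s(z)-q(z)\cdot\min\{z,\beta\}\big)+W\le\Big(1+\frac{\pi^2}{6}\Big)D .
\]
\end{theo_sec}

For $\beta=0$ this is Huang's bound \cite{Huang}. His proof uses the fact that $S-u$ is nondecreasing. That fails for $\beta\ne0$, because $u$ may grow while $z^j$ is still below $\beta^j$. The next subsection overcomes this difficulty.

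\subsection{An Entropy Bound with Thresholds}

Let $z^{(j)}$ be $z$ with its $j$-th coordinate replaced by $\beta^j$. A Borel set $A\subseteq[0,\infty)^k$ is \emph{rooted} if $z^{(j)}\in A$ implies $z\in A$, for all $z$ and $j$. It is \emph{flat in $j$} if $\one_A(z)=\one_A(z^{(j)})$ whenever $z^j\le\beta^j$. Both properties are preserved by unions and intersections. Define
\[
\gamma_A(z)=\one_A(z)-\sum_{j:\,z^j>\beta^j}\big(\one_A(z)-\one_A(z^{(j)})\big),\qquad\Gamma(A)=E(\gamma_A(z)).
\]
The functional $\Gamma$ is linear in $\one_A$, so
\begin{equation}\label{modular}
\Gamma(A\cup A')+\Gamma(A\cap A')=\Gamma(A)+\Gamma(A').
\end{equation}
Let
\[
\varphi(p)=p+(1-p)\ln(1-p)=\sum_{l\ge1}\frac{p^{l+1}}{l(l+1)}.
\]
This function increases on $[0,1]$, with $\varphi(1)=1$.

\begin{lemm}\label{flat}
If $A$ is rooted and flat in every coordinate, then $\Gamma(A)\le\varphi(\Pr\{z\in A\})$.
\end{lemm}
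\noindent\textbf{Proof.} This is Huang's entropy step. For bounded $F\ge0$, let $\mathrm{Ent}(F)=E(F\ln F)-E(F)\ln E(F)$. For a function of independent variables, $\mathrm{Ent}(F)\le\sum_jE(\mathrm{Ent}_j(F))$, where $\mathrm{Ent}_j$ is taken in the $j$-th variable with the others fixed \cite[Chapter 4]{BLM}. Apply this to $F=1-\one_A$. With $a=\Pr\{z\in A\}$, the left side is $-(1-a)\ln(1-a)$.

Fix the coordinates other than $j$, and let $a_j$ be the conditional probability of $A$. If $z^{(j)}\in A$, then $a_j=1$ because $A$ is rooted, and so $\mathrm{Ent}_j(F)=0$. If $z^{(j)}\notin A$, then
\[
\mathrm{Ent}_j(F)=-(1-a_j)\ln(1-a_j)\le a_j,
\]
and by flatness $z\in A$ can occur only with $z^j>\beta^j$. Hence
\[
-(1-a)\ln(1-a)\le\sum_j\Pr\{z^j>\beta^j,\ z\in A,\ z^{(j)}\notin A\}=a-\Gamma(A).
\]
This is the claimed inequality. \qed

\begin{lemm}\label{compress}
Let $U=\{z:S(z)>t\}$. If $A\subseteq U$ is rooted, then $\Gamma(A)\le\varphi(\Pr\{z\in U\})$.
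\end{lemm}
\noindent\textbf{Proof.} The set $U$ is rooted and flat in every coordinate. Suppose that $A\subseteq U$ is rooted and flat in $1,\ldots,j-1$, and let $\delta>0$. We construct a rooted set $A'\subseteq U$ that is flat in $1,\ldots,j$ and has $\Gamma(A')\ge\Gamma(A)-\delta$. After $k$ such steps, Lemma \ref{flat} applies, and letting $\delta\to0$ proves the lemma.

Write $A[\zeta]\subseteq[0,\infty)^{k-1}$ for the section of $A$ at $z^j=\zeta$. Let $\nu$ be the law of the other $k-1$ coordinates, and let $\Gamma'$ be the analogue of $\Gamma$ for them. By independence and rootedness,
\begin{equation}\label{section}
\Gamma(A)=E_{\zeta\sim L^j}\Big(\Gamma'(A[\zeta])-\one\{\zeta>\beta^j\}\,\nu\big(A[\zeta]\setminus A[\beta^j]\big)\Big).
\end{equation}
Let $\mathcal K$ be the family of rooted sets $C\subseteq[0,\infty)^{k-1}$ that are flat in $1,\ldots,j-1$ and satisfy
\[
A[\beta^j]\subseteq C\subseteq U[\beta^j].
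\]
This family contains $A[\beta^j]$, and $\Gamma'$ is bounded. So we can choose $C\in\mathcal K$ with $\Gamma'(C)\ge\sup_{\mathcal K}\Gamma'-\delta$. Define $A'$ by
\[
A'[\zeta]=\begin{cases}C&\text{if }\zeta\le\beta^j,\\ A[\zeta]\cup C&\text{if }\zeta>\beta^j.\end{cases}
\]
Then $A'$ is Borel, rooted and flat in $1,\ldots,j$. It is contained in $U$, since $U[\beta^j]\subseteq U[\zeta]$ for every $\zeta$. We compare the integrands in Eq.~\ref{section} for $A$ and $A'$.

If $\zeta\le\beta^j$, then $U[\zeta]=U[\beta^j]$, so $A[\zeta]\in\mathcal K$. Hence $\Gamma'(A'[\zeta])\ge\Gamma'(A[\zeta])-\delta$.

If $\zeta>\beta^j$, then $A[\zeta]\cap C\in\mathcal K$. By Eq.~\ref{modular} for $\Gamma'$,
\[
\Gamma'(A'[\zeta])=\Gamma'(A[\zeta])+\Gamma'(C)-\Gamma'(A[\zeta]\cap C)\ge\Gamma'(A[\zeta])-\delta .
\]
Also, $A'[\zeta]\setminus A'[\beta^j]=A[\zeta]\setminus C\subseteq A[\zeta]\setminus A[\beta^j]$, so the subtracted term does not grow.

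In both cases the integrand falls by at most $\delta$. Thus $\Gamma(A')\ge\Gamma(A)-\delta$. \qed

\subsection{Proof of Theorem \ref{one}}

We may assume $D<\infty$. Let $r^j=\sup_{t\ge0}t\Pr\{y^j\ge t\}$. Item prices show that $\sum_jr^j\le D$.

\begin{lemm}\label{upper}
$\displaystyle E\big(s(z)-q(z)\cdot\min\{z,\beta\}\big)\le\sum_jr^j+\int_0^\infty\varphi(\Pr\{S>t\})\ud t.$
\end{lemm}
\noindent\textbf{Proof.} Let $h=S-u$. Then $h\le S$, and $h(z^{(j)})\le h(z)$ for all $z$ and $j$. For $z^j>\beta^j$ the latter holds because $u$ is $1$-Lipschitz in $z^j$. For $z^j\le\beta^j$ it holds because $u$ is nondecreasing. So for $t\ge0$, the set $A_t=\{z:h(z)>t\}$ is rooted and contained in $\{S>t\}$.

If $z^j>\beta^j$, put
\[
\Delta_j(z)=h(z)-h(z^{(j)}),\qquad\sigma_j(z)=y^jq^j(z)-\big(u(z)-u(z^{(j)})\big).
\]
Otherwise put $\Delta_j(z)=\sigma_j(z)=0$. In both cases $\Delta_j-\sigma_j=y^j(1-q^j)$. Therefore
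\begin{equation}\label{decomp}
s-q\cdot\min\{z,\beta\}=y\cdot q-u=\Big(h-\sum_j\Delta_j\Big)+\sum_j\sigma_j .
\end{equation}

Fix the coordinates other than $j$. As functions of $y^j\ge0$, the allocation $q^j$ at $z^j=\beta^j+y^j$ and the payment $\sigma_j$ form a single-item IR-IC mechanism, with utility $u(z)-u(z^{(j)})$ and nonnegative payments. By independence, $E(\sigma_j)\le r^j$.

For the remaining term, $h\le h^+$ and $h(z)-h(z^{(j)})\ge h^+(z)-h^+(z^{(j)})$. Writing $h^+=\int_0^\infty\one_{A_t}\ud t$ gives
\[
h(z)-\sum_j\Delta_j(z)\le\int_0^\infty\gamma_{A_t}(z)\ud t .
\]
The positive part of this integrand is integrable in $(z,t)$. Indeed, $\gamma_{A_t}\le1$, and $\gamma_{A_t}(z)>0$ forces $S(z)-\max_jy^j>t$. Moreover, $S-\max_jy^j\le\sum_{j<l}\min\{y^j,y^l\}$, and each of these minima has expectation at most $\int_0^\infty\min\{1,D/t\}^2\ud t=2D$. So Fubini's theorem and Lemma \ref{compress} give
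\[
E\Big(h-\sum_j\Delta_j\Big)\le\int_0^\infty\Gamma(A_t)\ud t\le\int_0^\infty\varphi(\Pr\{S>t\})\ud t .
\]
The lemma now follows from Eq.~\ref{decomp}. \qed

\begin{lemm}\label{fee}
$\displaystyle W+\int_0^\infty\varphi(\Pr\{S>t\})\ud t\le\frac{\pi^2}{6}D.$
\end{lemm}
\noindent\textbf{Proof.} When the other coordinates are fixed, the events $\{z^j\in I^j\}$ and $\{S\ge f\}$ are both increasing in $z^j$, so one contains the other. By independence,
\[
\Pr\{z^j\in I^j,\ S\ge f\}\ge\Pr\{z^j\in I^j\}\Pr\{S\ge f\}.
\]
Hence the entry fee $f$ earns at least $(f+W)\Pr\{S\ge f\}$.

Taking $f=0$ gives $W\le D$. Taking $f=t-W$ for $t\ge W$ then shows that $\Pr\{W+S>t\}\le\min\{1,D/t\}$ for all $t>0$. Since $\varphi(1)=1$, the left side of the lemma equals
\begin{align*}
\int_0^\infty\varphi(\Pr\{W+S>t\})\ud t&\le D\Big(1+\int_0^1\frac{\varphi(p)}{p^2}\ud p\Big)\\
&=D\Big(1+\sum_{l\ge1}\frac1{l^2(l+1)}\Big)=\frac{\pi^2}{6}D.
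\end{align*}
This proves the lemma. \qed

\medskip
Theorem \ref{one} follows by adding Lemmas \ref{upper} and \ref{fee} and using $\sum_jr^j\le D$. \qed

\subsection{Proof of Theorem 4}

Given $x_{-i}$, bidder $i$ is the leader for item $j$ exactly when $x_i^j$ lies in an interval $I^j$ of the kind above, with $\beta=B(x_{-i})$. Each item has one leader, and each bidder faces a deterministic IR-IC rule chosen from $x_{-i}$ alone. So the mechanism is feasible, deterministic and DSIR-DSIC.

Let $D_i$ and $W_i$ be the values of $D$ and $W$ for the law of $x_i$ given $x_{-i}$. Restricting to rational prices and fees does not change $D_i$, so near-optimal parameters can be chosen measurably, and $DBGR^+(\Fc)=\sum_iE(D_i)$. We may assume that this is finite. The leader's threshold for an item is its second highest value, so
\[
\sum_iE(W_i)=V(\Fc).
\]
In particular $V(\Fc)$ is finite, since $W_i\le D_i$.

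Since the items are independent, the law of $x_i$ given $x_{-i}$ is a product distribution. Take any DSIR-DSIC mechanism with nonnegative payments, and apply Theorem \ref{one} for each $i$ and $x_{-i}$. With Lemma \ref{second}, this gives
\begin{align*}
E\Big(\sum_is_i\Big)&\le\sum_iE\big(s_i-q_i\cdot\min\{x_i,B(x_{-i})\}\big)+V(\Fc)\\
&\le\Big(1+\frac{\pi^2}{6}\Big)\sum_iE(D_i)-\sum_iE(W_i)+V(\Fc)\\
&=\Big(1+\frac{\pi^2}{6}\Big)DBGR^+(\Fc).
\end{align*}

For Yao's version, take every $I^j=(\beta^j,\infty)$, so that $D$ is the revenue of his $\beta$-Bundling mechanism. The first two inequalities above remain valid. Dropping the terms $E(W_i)\ge0$, we obtain
\[
REV(\Fc)\le\Big(1+\frac{\pi^2}{6}\Big)DBGR(\Fc)+V(\Fc).
\]
This completes the proof of Theorem \ref{T4}. \qed

\end{document}
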